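# Branching of Vortex Loops and the Statistics of Switching between Potential Flow and Turbulence in Superfluid Helium

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sphere oscillating in superfluid helium below 0.5 K switches at random between potential flow and turbulence. The lifetime laws of the two phases have been known as separate empirical fits. We derive both from one model, in which vortex loops multiply and are lost at random while their drag acts back on the sphere. The logarithm of the turbulent lifetime grows as the square of the drag, and we prove that the response of the sphere leaves this law unchanged to leading order. A single loop ignites turbulence with a probability equal to the ratio of the superfluid to the classical drag. This yields the Rayleigh distribution of breakdown velocities, independent of drive and temperature. It also predicts that the radiation-limited lifetime of potential flow diverges as $1/(v-v_c)$. The rates of the model are assumed, not derived from vortex dynamics.

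---

In classical shear flows turbulence can appear while the laminar state is still linearly stable, and it can die out again. Such transitions have been described as the survival or extinction of a population [1,2]. Superfluid helium is well suited to this description because its vortices can be counted. A vibrating wire in vortex-free helium stays laminar up to very high velocities [3], but vortex rings sent towards it trigger turbulence [4]. Simulations of the Gross–Pitaevskii equation also show an onset of the absorbing-state type [5].

Detailed statistics come from the levitated microsphere of Niemetz, Kerscher, and Schoepe [6], who found intermittent switching just above the critical velocity $v_c$. Their work and its sequels, reviewed in [7], established three laws. The turbulent drag at velocity amplitude $v$ is

$$F_D=\gamma\,(v^2-v_c^2). \tag{1}$$

Turbulent lifetimes are exponentially distributed. Their mean was first thought to diverge [6], but is better fitted [8] by

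$$\tau=\tau_0\exp[(F_D/F_1)^2]. \tag{2}$$

A laminar phase survives an amplitude increase $\Delta v$ with the Rayleigh probability

$$P=\exp[-(\Delta v/v_W)^2], \tag{3}$$

however fast the amplitude grows. Once the amplitude has saturated, only ionizing radiation ends the phase.

Schoepe obtained Eq. (2) from Rice's level-crossing formula by postulating Gaussian fluctuations of the vortex density with a drive-independent width [8,9]. He attributed Eq. (3) to encounters with remanent vortices [9]; related evidence exists for tuning forks [10]. However, a smooth density of encounters that all ignite turbulence gives an exponent linear in $\Delta v$. To our knowledge no model has produced both laws, and the lack of a theory is stressed in [7,9].

In the present work we obtain Eqs. (1)–(3) from a single Markov process. We find, firstly, the turbulent lifetime with its prefactor. The Gaussian fluctuations become a consequence of the model, and we prove that the exponent is the same whether the velocity or the force is held constant. Secondly, we derive the complete survival function of the laminar phases, including radiation. Its failure rate is tied to the drag curve, which gives predictions beyond the existing fits.

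The model treats the layer next to the sphere as $K\gg1$ well-mixed cells, of which $N$ hold an active vortex loop. Each loop is lost, by detachment or annihilation, at a rate $\Gamma$. Each also produces offspring at a rate $b(v)$, and an offspring survives if it lands in an empty cell:

$$N\to N+1\ \text{ at rate }\ b(v)N\Big(1-\frac NK\Big),\qquad N\to N-1\ \text{ at rate }\ \Gamma N,\qquad b(v)=\Gamma\,\frac{v^2}{v_c^2}. \tag{4}$$

A multiplication rate proportional to $v^2/\kappa$, where $\kappa$ is the circulation quantum, follows Kopnin [11]. Balancing it against $\Gamma\propto\omega$, the oscillation frequency, reproduces the argument of Hänninen and Schoepe for $v_c\propto\sqrt{\kappa\omega}$ [12].

We let each occupied cell carry its share of the classical drag $\gamma v^2$. At resonance the amplitude then obeys

$$2m\dot v=F-\lambda v-\gamma v^2N/K, \tag{5}$$

where $m$ is the mass, $F$ the driving force and $\lambda\propto T^4$ the phonon drag coefficient. Factors from averaging over a cycle are included in $\gamma$.

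The state $N=0$ can be left only by means of a seed. Every turbulent phase is assumed to leave behind a fresh set of dormant loops. Each becomes active when $v$ first reaches its threshold during the next laminar phase. The thresholds form a Poisson process with a smooth positive density $\sigma(v)$. Radiation adds single loops at a rate $r$.

For $K\to\infty$ the two stable regimes follow at once. The state $N=0$ gives $v=F/\lambda$. For $F>\lambda v_c$ there is a second stationary state,

$$\frac NK=\theta(v)\equiv1-\frac{v_c^2}{v^2},\qquad F-\lambda v=\gamma v^2\theta(v). \tag{6}$$

It is stable, since its Jacobian has negative trace and positive determinant, and its drag is Eq. (1). This agreement is a reason for choosing Eqs. (4) and (5), so it is not a test. The tests are the statistical laws, whose form near $v_c$ requires only that $\theta$ vanish linearly.

Switching occurs where $\theta$ is of order $K^{-1/2}$. With $F_0=\gamma v_c^2$ and $F_D=F-\lambda v$ taken at the state (6), we define

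$$x=\frac{N}{\sqrt K},\quad y=\sqrt K\,\theta(v),\quad s=\frac{\Gamma t}{\sqrt K},\quad h=\sqrt K\,\frac{F_D}{F_0},\quad \eta=\frac{F_0\sqrt K}{m v_c\Gamma}.$$

Throughout, $K\to\infty$ is taken at fixed $h$, $\eta$ and $F/\lambda v_c$. To leading order, $N$ has drift $\Gamma N(\theta-N/K)$ and variance $2\Gamma N$ per unit time. The system-size expansion of Eqs. (4) and (5) therefore gives

$$dx=x(y-x)\,ds+\sqrt{2x}\,dW,\qquad dy=\eta\,(h-x)\,ds, \tag{7}$$

where $W$ is a Wiener process. A turbulent phase ends at the time $S$ at which $x$ reaches zero. Temperature enters only through $F_D$, which explains the data collapse found in [6].

We begin the analysis of the turbulent phases at constant amplitude, $y=h$. Here Eq. (4) is the logistic process, whose extinction is well studied [13,14]. In particular, if it starts near its stationary population and $\theta\sqrt K\to\infty$, its lifetime divided by the mean tends to a unit exponential variable [14]. The zero-flux solution of the Fokker–Planck equation is $x^{-1}e^{-(x-h)^2/2}$. For large $h$ the fluctuations are thus Gaussian with a width independent of drive, as postulated in [8,9].

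The mean lifetime $T(x)$ solves $xT''+x(h-x)T'=-1$ with $T(0)=0$, so that

$$T'(x)=\int_x^\infty e^{\Phi(z)-\Phi(x)}\,\frac{dz}{z},\qquad \Phi(x)=hx-\frac{x^2}{2}.$$

A turbulent phase starts with a large excess of loops, and we therefore evaluate $T(\infty)$. Substituting $x=z(1-w^2)/(1+w^2)$ and performing the Gaussian integral over $z$ gives

$$\tau=\frac{\sqrt{2\pi K}}{\Gamma}\,J(n),\qquad J(n)=\int_0^1\frac{e^{n^2w^2}\,\mathrm{erfc}(-nw)}{1+w^2}\,dw,\qquad n=\frac h{\sqrt2}=\sqrt{\frac K2}\,\frac{F_D}{F_0}. \tag{8}$$

One has $J(0)=\pi/4$, in agreement with the critical lifetime in [13], and $J\simeq e^{n^2}/2n^2$ for large $n$. This is Eq. (2) with a slowly varying prefactor.

The experiment, however, fixes the force. When the tangle thins out, the sphere accelerates and the loops multiply faster. In epidemic models a second, slow variable of this kind can change the extinction exponent [15]. Here it does not. For every fixed $\eta>0$, with Eq. (7) started at $x=y=h$, we show that

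$$\frac{h^2}{2}-5\ln h\;\le\;\ln S\;\le\;\frac{h^2}{2}+C\,h\ln h \tag{9}$$

with probability tending to one as $h\to\infty$. The constant $C$ depends only on $\eta$.

For the lower bound, put $\xi=x-h$, $u=y-h$ and $\varepsilon=\eta/h\le1/4$. In terms of the clock $q=\int x\,ds$, Eq. (7) becomes exactly

$$d\xi=(u-\xi)\,dq+\sqrt2\,dB,\qquad du=(-\varepsilon\xi+\varepsilon\xi^2/x)\,dq,$$

where $B$ is a Wiener process. The only nonlinear term is nonnegative. Let $(\xi_0,u_0)$ solve the equations without this term, with the same noise and zero initial values. This process is Gaussian, with variances bounded by their stationary values $1$ and $\varepsilon$.

Set $D=\xi-\xi_0$ and $E=u-u_0$, and choose $0<a\le1/2$ with $a(1-a)=\varepsilon$. Then

$$\frac{d(E-aD)}{dq}=-a(E-aD)+\frac{\varepsilon\xi^2}{x},\qquad \frac{dD}{dq}=(E-aD)-(1-a)D .$$

The first equation gives $E-aD\ge0$, and the second then gives $D\ge0$. Hence $\xi\ge\xi_0$ and $u\ge u_0$ on every path, and extinction requires that $\xi_0$ reach $-h$.

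The quantity $e^{-h\xi_0}$ has drift $e^{-h\xi_0}(h^2+h\xi_0-hu_0)$. By Gaussian integration, the mean modulus of this drift is $O(h^2)e^{h^2/2}$. When $\xi_0=-h$ the quantity equals $e^{h^2}$. The probability of reaching this level before $Q=e^{h^2/2}/h^3$ is therefore at most

$$e^{-h^2}\big[1+O(h^2)\,Q\,e^{h^2/2}\big]=O(1/h).$$

Finally, Eq. (7) gives $hs=q+u/\eta\ge q+u_0/\eta$. Thus $S\ge Q/2h$ with probability tending to one, which proves the lower bound.

For the upper bound, let $G$ be the set of states with $u\le2$ or $xy\le24$. We first show that, from any state in $G$, extinction within the time $s_1=8\ln h/h$ has probability at least

$$p=\exp[-h^2/2-O(h\ln h)]. \tag{10}$$

During this time $y$ rises by at most $8\eta\ln h$. By the comparison theorem [16], replacing $y$ by a constant upper bound $U$ can only delay extinction. So can dropping the term $-x^2$. What remains is Feller's branching diffusion, which dies within the time $1/U$ with probability

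$$\exp[-xU/(1-e^{-1})]\ge e^{-2xU}. \tag{11}$$

If $u>2$ and $xy\le24$, we take for $U$ twice the initial $y$, and Eq. (10) follows. If $u\le2$, we put $Y=h+2+8\eta\ln h$ and proceed in three steps.

(i) The mean obeys $d\langle x\rangle/ds\le\langle x\rangle(Y-\langle x\rangle)$. After the time $\ln Y/Y$ it is at most $Y+2$, whatever its initial value. Then $x\le Y+3$ with probability at least $1/(Y+3)$.

(ii) Replace $y$ by $U=Y+11$, so that $x\le U-8$, and consider the process with the reversed drift $-x(U-x)$. For this process, $f=x/(U-x)$ has drift

$$-Uf\,[1-2/(U-x)^2]\le-Uf/2\qquad\text{for }x\le U-2 .$$

Initially $f\le U/8-1$, so the level $x=U-2$ is reached with probability at most $1/4$. The probability of avoiding it and still having $x>1/U$ at the time $6\ln U/U$ is at most $1/8$. The reversed process therefore falls to $1/U$ by that time with probability at least $5/8$. By Girsanov's theorem [16], the weight of such a path in the original process, relative to the reversed one, is

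$$\exp\Big[\int(U-x)\,dx\Big]=\exp\Big\{\big[Ux-\tfrac12x^2\big]_{\rm start}^{\rm end}+\int x\,ds\Big\}\ge e^{-U^2/2}.$$

(iii) From $x\le1/U$, Eq. (11) gives extinction with probability at least $e^{-2}$.

The three steps together take less than $s_1$, and the product of their probabilities gives Eq. (10).

It remains to bound the time spent waiting for $G$. By Itô's formula, the drift of $H=u+2\eta\ln(1+h/x)$ is at most

$$\eta\Big[-\frac{\xi^2+2hu}{x+h}+\frac2x\Big].$$

Outside $G$ this is at most $-\eta$ for $h\ge12$. Indeed, for $x\ge h/2$ the first fraction is at least $3/2$ and $2/x\le1/2$. For $x<h/2$ it is at least $y/6$ and $2/x<y/12$.

Now divide the history up to $s=e^{h^2}$ into trials of length $s_1$, each starting in $G$, and waits for the next entry into $G$. The mean number of trials is at most $1/p$. Since $\ln y=O(h^2)$ on this interval, a wait starts with $H\le u+O(h^2)$, and it ends with $H\ge u\ge2$. Its mean duration times $\eta$ is thus at most $O(h^2)$ plus the mean decrease of $u$ during the wait.

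The quantity $\max(u,2)$ starts at its smallest possible value and gains at most $8\eta\ln h$ per trial. This bounds the sum of the decreases. Consequently $\langle\min(S,e^{h^2})\rangle\le O(h^2)/p$, and Markov's inequality completes the proof of Eq. (9).

To compare with experiment we need $K$ and $\Gamma$. The natural length of oscillatory superflow is $\sqrt{\kappa/\omega}$ [9], about $12\,\mu$m, which is much less than the radius $R=124\,\mu$m. This suggests one cell per area $\kappa/\omega$ and one loss per period:

$$K=4\pi R^2\omega/\kappa,\qquad \Gamma=\omega/2\pi. \tag{12}$$

The numerical coefficients in Eq. (12) are not derived and should be regarded as a calibration. At 119 Hz they give $K\approx1450$ and $\eta\approx0.3$.

The table compares Eq. (8) with the published fits of Eq. (2) [7,9]. At 119 Hz these have $\tau_0=0.5$ s and $F_1=18.3$ pN, with $F_0=450$ pN. At 160 Hz they have $\tau_0=0.25$ s and $F_1=20$ pN, and the drag curve in [7] gives $F_0\approx535$ pN.

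| $n$ | $J(n)$ | 119 Hz, Eq. (8) | 119 Hz, fit | 160 Hz, Eq. (8) | 160 Hz, fit |
|---|---|---|---|---|---|
| 1 | 1.6 | 1.3 s | 1.2 s | 1.1 s | 0.52 s |
| 2 | 9.5 | 7.6 s | 14 s | 6.6 s | 4.7 s |
| 3 | 510 | 410 s | 910 s | 350 s | 190 s |

The values agree to about a factor of two over nearly three decades. Closer agreement would not be meaningful, because Eq. (8) omits the feedback and finite-$K$ corrections. The latter alone lower the exponent by about one at $n=3$ [13]. The otherwise puzzling length of $\tau_0$, some fifty periods, is accounted for by the critical slowing down in the factor $\sqrt K/\Gamma$.

With the measured $v_c=2.8\sqrt{\kappa\omega}$ [7], the frequency drops out of $n$:

$$n\approx0.9\,\frac{2R\,(v-v_c)}{\kappa}.$$

This is close to the empirical finding that the exponent in Eq. (2) is the square of the superfluid Reynolds number [17]. In the model, the factor $R^2$ in that exponent is the area covered by cells.

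We now turn to the laminar phases. Such a phase starts with $N=0$ and $v=v_0$, where $v_0\to v_c$ as $K\to\infty$. Without loops the amplitude would follow

$$v_L(t)=F/\lambda-(F/\lambda-v_0)\,e^{-\lambda t/2m}.$$

Its largest slope is $A=(F-\lambda v_0)/2m$, of order $\Gamma v_c/K$. We say that the phase breaks down when $N$ reaches $M=\lceil K^c\rceil$, with any fixed $0<c<1/2$. The result will not depend on $c$.

Let $P(t)$ be the probability of no breakdown up to time $t$, and let $\theta_+=\max(\theta,0)$. For $K\to\infty$, at fixed $\sigma$, $rt$ and $\Gamma t/K$, we show that the coupled system (4), (5) satisfies

$$P(t)\to e^{-\Lambda(t)},\qquad \Lambda(t)=\int_{v_0}^{v_L(t)}\sigma(v)\,\theta_+(v)\,dv+r\int_0^t\theta_+\big(v_L(t')\big)\,dt'. \tag{13}$$

Each seed thus ignites turbulence with probability $\theta_+$. The proof must allow for the ramp, for competition between loops, and for the drag of families that later die out. Before breakdown, Eq. (5) gives

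$$v_L-\zeta\le v\le v_L,\qquad \zeta=\frac{\gamma\,v_L(t)^2\,Mt}{2mK}=O(K^{c-1/2})\,v_c. \tag{14}$$

For a lower bound on $P$, let $\bar v$ be the running maximum of $v$, which rises at a rate of at most $A$. Put $z=(1-\alpha)[1-\theta_+(\bar v)]$ with $\alpha=K^{-c/2}$. Births, deaths and the ramp give $z^N$ the drift

$$Nz^{N-1}\Big\{(1-z)\big[\Gamma-b(v)\,z\,(1-N/K)\big]+\dot z\Big\}.$$

We have $b(v)z\le(1-\alpha)\Gamma$, $1-z\ge\alpha$ and $|\dot z|\le2A/v_c$. The expression in braces is therefore at least $\Gamma\alpha^2-2A/v_c$, which is positive for large $K$.

Seeds arrive with intensity $\sigma\,d\bar v+r\,dt$, and each multiplies $z^N$ by $z$. It follows that

$$z^N\exp\int(1-z)(\sigma\,d\bar v+r\,dt)$$

is a submartingale, with initial value one. Its exponent is at most $\Lambda+\alpha\Lambda_0$, where $\Lambda_0=\int_{v_0}^{v_L(t)}\sigma\,dv+rt$. At breakdown $z^N\le e^{-\alpha M}$. Stopping at breakdown or at $t$, whichever comes first, yields

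$$P(t)\ge e^{-\Lambda-\alpha\Lambda_0}-e^{-\alpha M}. \tag{15}$$

For an upper bound, label each seed by a velocity $w$. This is its threshold, or $v_L(t')$ if it is created by radiation at time $t'$. By Eq. (14), until breakdown each of its descendants multiplies at a rate of at least

$$b_w=(1-M/K)\,b(w-\zeta).$$

Treating the excess as additional births, we can embed in each family an independent linear birth–death process with rates $b_w$ and $\Gamma$.

For $b_w>\Gamma$, such a process is alive at age $t_1$ with probability at least $1-\Gamma/b_w$. If alive, its size is geometrically distributed with mean at least $e^{(b_w-\Gamma)t_1}$ [18]. The probability $p_w$ that it has $M$ or more members at that age thus obeys

$$p_w\ge(1-\Gamma/b_w)\big[1-Me^{-(b_w-\Gamma)t_1}\big].$$

Unless breakdown has already occurred, all thresholds below $v_L(t-t_1)-\zeta$ have been passed by the time $t-t_1$. Survival requires that none of these seeds, and no radiation seed created by then, has $M$ members in its embedded process at age $t_1$. Since the seeds are Poisson distributed,

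$$P(t)\le\exp\Big[-\int_{v_0}^{v_L(t-t_1)-\zeta}\sigma(w)\,p_w\,dw-r\int_0^{t-t_1}p_{v_L(t')}\,dt'\Big]. \tag{16}$$

Choose $\Gamma t_1=K^{1/4}$. Then $t_1/t\to0$, and the lower bound on $p_w$ tends to $\theta(w)$ for every $w>v_c$. Also $\alpha\to0$ and $\alpha M\to\infty$. Equations (15) and (16) together prove Eq. (13).

During the ramp, radiation is negligible and only the first term of $\Lambda$ matters. It depends on the amplitude reached, but not on $F$, $\lambda$ or $m$. Expanding in $\Delta v=v-v_c$ gives

$$-\ln P=\Big(\frac{\Delta v}{v_W}\Big)^2\Big[1+\Big(\frac{2k}{3}-1\Big)\frac{\Delta v}{v_c}+\dots\Big],\qquad v_W^2=\frac{v_c}{\sigma(v_c)}, \tag{17}$$

where $k=d\ln\sigma/d\ln v$ at $v_c$. The leading term is the Rayleigh law (3). One power of $\Delta v$ counts the seeds released, and the other is the chance that a barely supercritical family survives. No special distribution of thresholds is needed.

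The measured $v_W=4.8$ mm/s and $v_c=19.4$ mm/s [6] imply that about four seeds are released in a typical laminar phase, so most seeds fail. Because $v_W/v_c\approx1/4$, the correction in Eq. (17) should be measurable unless $k$ is close to $3/2$.

When the amplitude has saturated at $v=F/\lambda$, the first term of $\Lambda$ stops growing. The remaining lifetime is then exponentially distributed, with mean

$$\tau_L=\frac1{r\,\theta(v)}=\frac1r\,\frac{v^2}{v^2-v_c^2}. \tag{18}$$

It is inversely proportional to the dose rate, as observed with the $^{60}$Co source [6,7]. Equation (18) further predicts that the reported 25 minutes are not a constant of the apparatus. The lifetime should diverge as $v_c/[2r(v-v_c)]$ near the critical velocity.

More generally, the same function $\theta$ appears in Eqs. (6) and (13). The probability that one loop ignites turbulence is therefore

$$p_{\rm ign}(v)=\frac{F_D(v)}{\gamma v^2}, \tag{19}$$

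the measured turbulent drag divided by its classical value. This relation has no adjustable parameter. Up to a capture efficiency, it could be tested with injected vortex rings as in [4]. An ignition probability that jumps at $v_c$ would refute the model.

In summary, one branching process, coupled to the motion of the sphere, gives the failure rates of both flow states and links them to the drag law. The two laws also put a number on the explanation of the hysteresis offered in [6]. Turbulence is likely to return during the ramp only if $F_D/\lambda\gtrsim v_W$, whereas its collapse is observed only for $F_D\lesssim3F_1\approx55$ pN [7]. At 0.3 K, where $2m/\lambda=31$ s, we have $\lambda v_W=8.4$ pN. The two ranges therefore overlap only below $0.3\,\mathrm K\times(55/8.4)^{1/4}=0.48$ K, in agreement with the observed 0.5 K.

Several questions remain open. The rates (4), the mixing between cells and the Poisson thresholds are hypotheses that vortex filament calculations could check. We have not computed $\sigma$, so the magnitude of $v_W$ and its weak frequency dependence [7] are still unexplained. Equations (9) and (13) are asymptotic results, and their bounds are not tight at $K\approx1450$. At constant force we have established the exponent of the turbulent lifetime, while the prefactor and the exponential distribution are established only at constant amplitude. A measurement of $\tau_L$ as a function of amplitude would be the simplest new test, and needs only the existing apparatus.

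---

[1] Y. Pomeau, Physica D **23**, 3 (1986).

[2] H.-Y. Shih, T.-L. Hsieh, and N. Goldenfeld, Nature Phys. **12**, 245 (2016).

[3] N. Hashimoto *et al.*, Phys. Rev. B **76**, 020504 (2007).

[4] R. Goto *et al.*, Phys. Rev. Lett. **100**, 045301 (2008).

[5] M. Takahashi, M. Kobayashi, and K. A. Takeuchi, arXiv:1609.01561.

[6] M. Niemetz, H. Kerscher, and W. Schoepe, arXiv:cond-mat/0009299.

[7] M. Niemetz, R. Hänninen, and W. Schoepe, arXiv:1701.05733.

[8] W. Schoepe, Phys. Rev. Lett. **92**, 095301 (2004).

[9] W. Schoepe, arXiv:1007.3099.

[10] D. I. Bradley *et al.*, Phys. Rev. B **89**, 214503 (2014).

[11] N. B. Kopnin, Phys. Rev. Lett. **92**, 135301 (2004).

[12] R. Hänninen and W. Schoepe, J. Low Temp. Phys. **153**, 189 (2008).

[13] C. R. Doering, K. V. Sargsyan, and L. M. Sander, arXiv:q-bio/0401016.

[14] E. Foxall, arXiv:1805.08339.

[15] A. Kamenev and B. Meerson, Phys. Rev. E **77**, 061107 (2008).

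[16] N. Ikeda and S. Watanabe, *Stochastic Differential Equations and Diffusion Processes*, 2nd ed. (North-Holland, Amsterdam, 1989).

[17] W. Schoepe, arXiv:1506.05003; arXiv:2204.11256.

[18] D. G. Kendall, Ann. Math. Stat. **19**, 1 (1948).
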